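# A short proof of the factorial Tokuyama identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and King factor the general linear, symplectic and odd orthogonal factorial $Q$-functions as a deformed Weyl denominator times a factorial character. We prove these identities by one induction on the rank. The proof uses only elementary determinant operations, Vandermonde's formula, and one three-term identity for factorial powers. The odd orthogonal identity, as printed in arXiv:1607.06982, is off by a shift of the parameters. We show this and prove two corrected forms.

## 1. The theorem

Let $\mathbf x=(x_1,\dots,x_n)$, $\mathbf y=(y_1,\dots,y_n)$ and $\mathbf a=(a_1,a_2,\dots)$ be indeterminates. Put $a_0=0$ and write $\bar u=u^{-1}$.

**Characters.** For a sequence $\mathbf b=(b_1,b_2,\dots)$ let $(u|\mathbf b)^m=(u+b_1)\cdots(u+b_m)$. Put $\phi^{gl}_m(u|\mathbf b)=(u|\mathbf b)^m$ and

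$$
\phi^{sp}_m(u|\mathbf b)=\frac{u(u|\mathbf b)^m-\bar u(\bar u|\mathbf b)^m}{u-\bar u},
\qquad
\phi^{so}_m(u|\mathbf b)=\frac{u^{1/2}(u|\mathbf b)^m-\bar u^{1/2}(\bar u|\mathbf b)^m}{u^{1/2}-\bar u^{1/2}}.
$$

For a partition $\mu$ with at most $n$ parts, the factorial characters $s_\mu(\mathbf x|\mathbf b)$, $sp_\mu(\mathbf x|\mathbf b)$ and $so_\mu(\mathbf x|\mathbf b)$ are the ratios of $n\times n$ determinants

$$
\det\big(\phi^g_{\mu_j+n-j}(x_i|\mathbf b)\big)\Big/\det\big(\phi^g_{n-j}(x_i|\mathbf b)\big),\qquad g=gl,\ sp,\ so. \tag{1}
$$

This is Definition 1.1 of [1], since the denominators of $\phi^{sp}$ and $\phi^{so}$ cancel in the ratio.

**Tableaux.** The shifted diagram of a strict partition $\lambda$ consists of the cells $(i,j)$ with $i\le j<i+\lambda_i$. We use totally ordered alphabets in which each letter is primed or unprimed and carries a *parameter*. A *tableau* is a filling of a shifted diagram such that:

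- rows and columns weakly increase;
- no primed letter repeats in a row;
- no unprimed letter repeats in a column.

A letter with parameter $v$ in cell $(i,j)$ has weight $v+a_{j-i}$ if it is unprimed, and $v-a_{j-i}$ if it is primed. The weight of a tableau is the product of the weights of its entries.

The alphabet of rank $n$ consists of blocks $1<2<\dots<n$, as follows.

| type | letters of block $k$ | their parameters |
|---|---|---|
| $gl$ | $k'<k$ | $y_k,\ x_k$ |
| $sp$, $so$ | $k'<k<\bar k'<\bar k$ | $y_k,\ x_k,\ \bar y_k,\ \bar x_k$ |

In type $so$ there is one further letter $0'$, larger than all the others, with parameter $1$.

A tableau in this alphabet *has rank $n$* if it has exactly $n$ rows and cell $(k,k)$ holds a letter of block $k$ for every $k$. Let $Q^g_\lambda$ be the total weight of the rank $n$ tableaux of type $g$ and shape $\lambda$.

For shapes with $n$ rows this agrees with Definitions 5.1–5.4 of [1]. Indeed, a pair $\{c',c\}$ cannot fill both $(i,i)$ and $(i+1,i+1)$, since the entry in $(i,i+1)$ would lie strictly between $c'$ and $c$. Together with rules (Q5) and (Q6) of [1], this says that each block occupies at most one diagonal cell and $0'$ occupies none. There are $n$ blocks and $n$ diagonal cells, so block $k$ occupies $(k,k)$.

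Finally, define $\widehat Q^{so}_\lambda$ like $Q^{so}_\lambda$, but with one more unprimed letter $0>0'$, of parameter $0$. This letter has weight $a_{j-i}$, so it contributes nothing when $\mathbf a=\mathbf 0$.

**Theorem.** *Let $\mu$ be a partition with at most $n$ parts. Put $\lambda=\mu+(n,n-1,\dots,1)$ and $D=\prod_{1\le i\le j\le n}(x_i+\bar x_i+y_j+\bar y_j)$. Then*

$$Q^{gl}_\lambda=\prod_{1\le i\le j\le n}(x_i+y_j)\cdot s_\mu(\mathbf x|\mathbf a), \tag{A}$$

$$Q^{sp}_\lambda=D\cdot sp_\mu(\mathbf x|\mathbf a), \tag{C}$$

$$Q^{so}_\lambda=D\cdot so_\mu(\mathbf x\,|\,0,a_1,a_2,\dots), \tag{B1}$$

$$\widehat Q^{so}_\lambda=D\cdot so_\mu(\mathbf x|\mathbf a). \tag{B2}$$

**A necessary correction.** Identities (A) and (C) are the first two assertions of [1, Theorem 7.1]. The third is printed there as $Q^{so}_\lambda=D\cdot so_\mu(\mathbf x|\mathbf a)$, and in that form it is false. For $n=1$ and $\mu=(1)$, summing over the two-cell tableaux gives

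$$
Q^{so}_{(2)}=D\,(x_1+\bar x_1+a_1)+D\,(1-a_1)=D\,(x_1+\bar x_1+1),
$$

where the second summand comes from the tableaux ending in $0'$. However, $so_{(1)}(x_1|\mathbf a)=x_1+\bar x_1+1+a_1$.

The slip is in [1, Section 6]. The letter $0'$ lowers the upper limit of the product $\prod_k(1+ta_k)$ in the one-row generating function from $m$ to $m-1$, but Definition 6.1 keeps $m$.

One side of the printed identity must therefore change. Formula (B1) keeps its left side and (B2) keeps its right side. Both hold for all $n,\mu,\mathbf x,\mathbf y,\mathbf a$.

## 2. Earlier proofs and what is new

For $\mathbf a=\mathbf 0$ and $y_i=tx_i$, identity (A) is Tokuyama's formula [5]. Okada [6] gave a lattice path approach. Hamel and King found the symplectic analogue [7], and bijective proofs with independent $\mathbf x$ and $\mathbf y$ [8].

Proofs by the Yang–Baxter equation are due to Brubaker, Bump and Friedberg [9] and Ivanov [10]; see also Zhong [11]. Factorial versions for those lattice models are due to Bump, McNamara and Nakasuji [12] and Motegi [13]. Okada [14] treats symplectic $Q$-functions with $\mathbf y=\mathbf x$ by Pfaffians.

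The statements with general $\mathbf x,\mathbf y,\mathbf a$ are due to Hamel and King: see [2] for (A), and [1, 3] and the later paper [4] for the other types. Theirs is the simplest proof I know in this generality. In [1] it has five stages:

1. Encode tableaux as non-intersecting lattice paths and apply Lindström–Gessel–Viennot cancellation.
2. Find generating functions for the resulting matrix entries, using two recurrences.
3. Merge the contributions of barred and unbarred diagonal entries by a further identity.
4. Introduce a four-index family $f_{m,p,q,n}$ and use its recurrence to reach a flagged Jacobi–Trudi determinant.
5. Prove, by another recurrence and another elimination, that this determinant equals (1).

**What is new** is a proof that goes directly from the tableaux to the numerator of (1). It needs no lattice paths, generating functions, Jacobi–Trudi identities, Pfaffians or Yang–Baxter equations. All the algebra comes from identity (5) below. One use of it per block gives (A), two uses per block give (C), and the odd orthogonal identities follow from (C) in a few lines.

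Some of the ideas are classical. Induction on the rank goes back to Tokuyama [5]. The two halves of Lemma 1 are the usual determinant proofs of the Pieri and branching rules. Describing a transfer operator by its action on a single particle is the free-fermion point of view [15, 16]. No result of the cited papers is used below. I have not been able to consult the text of [4], so I claim no priority for the odd orthogonal correction.

## 3. The proof

Capital letters have the following meaning. In type $gl$, put $U=u$, $X=x$, $Y=y$. In types $sp$ and $so$, put $U=u+\bar u$, $X=x+\bar x$, $Y=y+\bar y$. The same convention applies to subscripted variables.

Each $\phi^g_m(u|\mathbf b)$ is a monic polynomial of degree $m$ in $U$. In types $sp$ and $so$ this holds because it is a Laurent polynomial in $u$, invariant under $u\mapsto\bar u$, with top term $u^m$. So the denominator in (1) is the Vandermonde product $\prod_{i<j}(X_i-X_j)$. Each right side in the Theorem therefore equals

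$$
C_n\det\big(\phi^g_{\lambda_j-1}(x_i|\mathbf b)\big),
\qquad
C_n=\frac{\prod_{1\le i\le j\le n}(X_i+Y_j)}{\prod_{1\le i<j\le n}(X_i-X_j)}, \tag{2}
$$

with $\mathbf b=(0,a_1,a_2,\dots)$ in (B1) and $\mathbf b=\mathbf a$ otherwise.

### 3.1. Adding a letter

A *sequence* is a function $f$ on $\{0,1,2,\dots\}$ whose values are rational functions of our variables. Define linear operators $V_v$ and $H_v$ on sequences by $(V_vf)(0)=(H_vf)(0)=f(0)$ and

$$
\begin{aligned}
(V_vf)(m+1)&=f(m+1)+(v-a_m)\,f(m),\\
(H_vf)(m+1)&=f(m+1)+(v+a_m)\,(H_vf)(m).
\end{aligned} \tag{3}
$$

Let $\Lambda_n$ be the set of integer vectors $\nu_1>\dots>\nu_n\ge0$. These are the shifted shapes with $n-1$ or $n$ rows. Write $[f_1,\dots,f_n]$ for the function $\nu\mapsto\det(f_i(\nu_j))$ on $\Lambda_n$.

Let $\mathcal F$ be a set of tableaux in a finite alphabet, with shapes in $\Lambda_n$. Let $Z_{\mathcal F}(\nu)$ be the total weight of its members of shape $\nu$. For a new largest letter $c$, let $\mathcal Fc$ be the set of tableaux with at most $n$ rows that become members of $\mathcal F$ when all copies of $c$, if any, are deleted.

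**Lemma 1.** *Let $c$ have parameter $v$. Put $L=V_v$ if $c$ is primed and $L=H_v$ if it is unprimed. If $Z_{\mathcal F}=C\,[f_1,\dots,f_n]$ for a scalar $C$, then $Z_{\mathcal Fc}=C\,[Lf_1,\dots,Lf_n]$.*

*Proof.* Fix $\lambda\in\Lambda_n$, and let $f(m)$ be the column vector $(f_i(m))_i$. We expand the determinant whose $j$th column is $(Lf)(\lambda_j)$.

*Primed case.* Column $j$ is $f(\lambda_j)+(v-a_{\lambda_j-1})f(\lambda_j-1)$, with the second term absent if $\lambda_j=0$. Multilinearity gives a sum over $\nu$ with $\nu_j\in\{\lambda_j,\lambda_j-1\}$ and $\nu_n\ge0$. Each such $\nu$ is weakly decreasing, and those with two equal parts contribute zero. What remains is the set of $\nu\in\Lambda_n$ inside $\lambda$ such that $\lambda/\nu$ has no two cells in one row. The coefficient of $\det(f_i(\nu_j))$ is the weight of $\lambda/\nu$ filled with $c$. So $C$ times the sum is $Z_{\mathcal Fc}(\lambda)$.

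*Unprimed case.* Put $w(l,m)=\prod_{l\le r<m}(v+a_r)$, so that $(H_vf)(m)=\sum_{l=0}^m w(l,m)f(l)$. For $j=1,\dots,n-1$ in turn, subtract $w(\lambda_{j+1},\lambda_j)$ times column $j+1$ from column $j$. With $\lambda_{n+1}=-1$, column $j$ is now

$$\sum_{\lambda_{j+1}<l\le\lambda_j}w(l,\lambda_j)\,f(l).$$

Multilinearity gives a sum over $\nu$ with $\lambda_{j+1}<\nu_j\le\lambda_j$ for all $j$. The coefficient $\prod_jw(\nu_j,\lambda_j)$ is the weight of $\lambda/\nu$ filled with $c$.

These are exactly the $\nu\in\Lambda_n$ inside $\lambda$ such that $\lambda/\nu$ has no two cells in one column. Indeed, if $\lambda_{j+1}<\nu_j$, then all of row $j+1$ lies beneath cells of $\nu$. If $\lambda_{j+1}\ge\nu_j$, then the last cell of row $j+1$ and the cell above it both lie in $\lambda/\nu$. So again $C$ times the sum is $Z_{\mathcal Fc}(\lambda)$. ∎

### 3.2. Adding a block

By Lemma 1, a pair of letters $c'<c$ with parameters $y,x$ acts by $T_{x,y}=H_xV_y$. By (3), $h=T_{x,y}f$ is the unique sequence with $h(0)=f(0)$ and

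$$
h(m+1)-(x+a_m)\,h(m)=f(m+1)+(y-a_m)\,f(m). \tag{4}
$$

Define the sequence $e_u$ by

$$e_u(m)=(u+a_0)(u+a_1)\cdots(u+a_{m-1}),\qquad e_u(0)=1.$$

Since $a_0=0$, we have $e_0=(1,0,0,\dots)$. The key identity, valid for all $u,x,y$, is

$$
\boxed{\,(u-x)\,T_{x,y}\,e_u=(u+y)\,e_u-(x+y)\,e_x.\,} \tag{5}
$$

To prove it, take $f=(u-x)e_u$ and $h=(u+y)e_u-(x+y)e_x$. Then $h(0)=f(0)$, and both sides of (4) equal $(u-x)(u+y)e_u(m)$.

A whole block with variables $x,y$ acts by the operator $B$ below. We also define a sequence $p_u$:

$$
\begin{array}{lll}
\text{type } gl: & B=T_{x,y}, & p_u=e_u/u;\\[3pt]
\text{type } sp: & B=T_{\bar x,\bar y}\,T_{x,y}, & p_u=(e_u-e_{\bar u})/(u-\bar u).
\end{array}
$$

In both types, $p_u(m)=\phi^g_{m-1}(u|\mathbf a)$ for $m\ge1$.

**Lemma 2.** *For indeterminates $u,x,y$ there are scalars $\gamma,\gamma'$ such that*

$$
Bp_u=\frac{U+Y}{U-X}\,p_u+\gamma\,p_x,\qquad Be_0=(X+Y)\,p_x+\gamma' e_0 .
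$$

*Proof.* In type $gl$, divide (5) by $u(u-x)$ for the first formula, and put $u=0$ in (5) for the second.

In type $sp$, apply $(u-\bar x)T_{\bar x,\bar y}$ to (5) and use (5) again. This gives

$$
(u-x)(u-\bar x)\,Be_u=(u+y)(u+\bar y)\,e_u+\alpha+u\beta, \tag{6}
$$

where $\alpha+u\beta=-(u+y)(\bar x+\bar y)e_{\bar x}-(u-\bar x)(x+y)T_{\bar x,\bar y}e_x$. We need only that the sequences $\alpha,\beta$ do not depend on $u$.

Each entry of (6) is a polynomial in $u$, and putting $u=0$ gives $Be_0=e_0+\alpha$. Dividing (6) by $u$ gives

$$(U-X)\,Be_u=(U+Y)\,e_u+\bar u\alpha+\beta.$$

Subtract the same equation with $\bar u$ in place of $u$, and divide by $u-\bar u$:

$$(U-X)\,Bp_u=(U+Y)\,p_u-\alpha.$$

The entries here are Laurent polynomials in $u$. Putting $u=x$ gives $\alpha=(X+Y)p_x$, and both formulas follow. ∎

### 3.3. Proof of (A) and (C)

By (2), we must show that for every strict partition $\lambda$ with $n$ positive parts,

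$$
Q_\lambda=C_n\,[p_{x_1},\dots,p_{x_n}](\lambda). \tag{7}
$$

We use induction on $n$. For $n=0$ both sides are $1$.

Let $n\ge1$, and let $\mathcal F$ be the set of tableaux of rank $n-1$. Then on $\Lambda_n$,

$$Z_{\mathcal F}=C_{n-1}\,[p_{x_1},\dots,p_{x_{n-1}},e_0].$$

Indeed, if $\nu_n>0$, both sides vanish. If $\nu_n=0$, the last row of the determinant is $(0,\dots,0,1)$, and the equation is the induction hypothesis.

Now add the letters of block $n$ in increasing order. The resulting tableaux with $n$ rows are exactly those of rank $n$. Let $B$ be the block operator with $(x,y)=(x_n,y_n)$. By Lemma 1,

$$Q_\lambda=C_{n-1}\,[Bp_{x_1},\dots,Bp_{x_{n-1}},Be_0](\lambda).$$

Every $\lambda_j$ is positive, so $e_0(\lambda_j)=0$. By Lemma 2, the last row is therefore $(X_n+Y_n)p_{x_n}$. Use it to clear the multiples of $p_{x_n}$ from the other rows. By Lemma 2 again, this leaves

$$
Q_\lambda=C_{n-1}\,(X_n+Y_n)\prod_{i<n}\frac{X_i+Y_n}{X_i-X_n}\cdot[p_{x_1},\dots,p_{x_n}](\lambda).
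$$

The scalar in front is $C_n$, which proves (7). ∎

### 3.4. Proof of (B1) and (B2)

Let $\mathcal F$ be the set of symplectic tableaux of rank $n$. Then $Z_{\mathcal F}=C_n[p_{x_1},\dots,p_{x_n}]$ on all of $\Lambda_n$. For $\nu_n>0$ this is (7). For $\nu_n=0$ both sides vanish, because $p_u(0)=0$ in type $sp$.

Adding the letter $0'$ to $\mathcal F$ produces the tableaux counted by $Q^{so}$. Adding $0'$ and then $0$ produces those counted by $\widehat Q^{so}$. By Lemma 1, the total weight in shape $\lambda$ is

$$C_n\,[Lp_{x_1},\dots,Lp_{x_n}](\lambda), \tag{8}$$

with $L=V_1$ in the first case and $L=T_{0,1}$ in the second. For $m\ge1$, (3) and (5) give respectively

$$
(V_1e_u)(m)=(u+1)\,e_u(m-1),\qquad (T_{0,1}e_u)(m)=(u+1)\,e_u(m)/u .
$$

Thus $(Le_u)(m)=(u+1)(u|\mathbf b)^{m-1}$, with $\mathbf b=(0,a_1,a_2,\dots)$ in the first case and $\mathbf b=\mathbf a$ in the second. Hence

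$$
(Lp_u)(m)=\frac{(u+1)(u|\mathbf b)^{m-1}-(\bar u+1)(\bar u|\mathbf b)^{m-1}}{u-\bar u}=\phi^{so}_{m-1}(u|\mathbf b),
$$

after cancelling $u^{1/2}+\bar u^{1/2}$. So (8) equals (2), and the Theorem is proved. ∎
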